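\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ini}{in}

\title{A finite Mori dream criterion for toric vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N{\o}dland characterized the toric vector bundles whose projectivization is a
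Mori dream space by a condition on the matroids of all large symmetric powers.
We show that one symmetric power is enough. If the matroid of the $k$-th power
consists of products of forms of degree at most $c$, for a single $k$ beyond an
explicit polynomial in $c$, then the Cox ring is finitely generated. The
polynomial depends only on the rank and the number of rays. We also bound the
gaps between the degrees of generators of the Cox ring, and prove a conjecture
of Kaveh and Manon on strong Khovanskii bases.
\end{abstract}

\maketitle

\section{Introduction}

The Cox ring of a toric variety is a polynomial ring. Hering, Musta\c{t}\u{a}
and Payne \cite{HMP} asked whether the Cox ring of a projectivized toric vector
bundle $\p(\E)$ is at least finitely generated. This holds in rank two
\cite{Go2,HS}, but it fails in general \cite{GHPS}, even in rank three on $\p^2$
\cite{KM}. The subject of this paper is how much of the symmetric algebra of
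$\E$ one has to inspect in order to recognize finite generation.

In \cite{Nod}, N{\o}dland gives a criterion in terms of the matroids $M(S^k\E)$
of Di Rocco, Jabbusch and Smith \cite{DJS}. If $\E$ has rank $r$, a ground set
of $M(S^k\E)$ is a finite set of forms of degree $k$ in $r$ variables. Those
forms which are not products of earlier ones make up a set $\mathfrak M(\E)$,
and N{\o}dland proves that $\Cox(\p(\E))$ is finitely generated exactly when
$\mathfrak M(\E)$ is finite. This is a condition on \emph{every} large $k$.
Kaveh and Manon \cite{KM} test whether a given finite set generates the Cox ring
by the primality of certain initial ideals, and they give an algorithm which
stops if and only if the ring is finitely generated. Neither result states how
many consecutive symmetric powers can pass without a new generator when further
generators are still to come. General Gr\"obner estimates can be applied to the
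test in \cite{KM}, but they involve the integers at which the Klyachko
filtrations jump, and these are unbounded even in rank three on $\p^2$.

Let $\delta_k(\E)$ be the least $c$ such that $M(S^k\E)$ has a ground set
consisting of products of forms of degree at most $c$. In this notation
N{\o}dland's theorem says that $\p(\E)$ is a Mori dream space if and only if the
whole sequence $(\delta_k(\E))_k$ is bounded. Our first main result is that one
small term suffices.

\begin{theorem}[Theorem \ref{thm:single}]\label{intro:single}
Let $\E$ be a toric vector bundle of rank $r\geq3$ on a smooth projective toric
variety whose fan has $n\geq3$ rays, and put
\[ \Phi(c)=c^2\bigl((r-1)(r+n-2)\,c^{\,r-1}\bigr)^{n-1}. \]
Then $\Cox(\p(\E))$ is finitely generated if and only if
$k\geq\Phi(\delta_k(\E))$ for at least one $k$.
\end{theorem}

For instance, if a bundle of rank three on $\p^2$ does not give a Mori dream
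space, then for every $k$ each ground set of $M(S^k\E)$ contains a form with an
irreducible factor of degree greater than $(k/64)^{1/6}$.

The second main result determines when a list of generators is complete. Here
the Cox ring is graded by the exponent of the symmetric power.

\begin{theorem}[Theorem \ref{thm:gap}]\label{intro:gap}
Put $N=r+n-1$ and $\Psi(c)=c\,(rn\,c^{\,r-1})^{N2^N}$. If $\Cox(\p(\E))$ needs
no generator in the degrees $c<k\leq\Psi(c)$, then it is generated in degrees at
most $c$.
\end{theorem}

Both bounds are independent of the jumps of the filtrations, and hence of the
Chern classes. This comes from our third main result.

\begin{theorem}[Theorem \ref{thm:jumps}]\label{intro:jumps}
Suppose that $\E$ and $\E'$ have the same flags of subspaces, and that on each
ray their jumps order the monomials of degree $c$ in the same way. Then for
every $k$ we have $\delta_k(\E)\leq c$ if and only if $\delta_k(\E')\leq c$.
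\end{theorem}

Theorem \ref{intro:jumps} gives an upper bound for the size of $M(S^k\E)$. If
the Cox ring is not finitely generated, a superfluous divisor on the spectrum of
a subring gives a lower bound which grows faster with $k$, and Theorem
\ref{intro:single} follows by comparing the two. The lower bound is an effective
version of the analytic spread arguments used for symbolic Rees algebras, see
for example \cite{KR}. The problem itself is analogous to Huneke's question on
testing the equality of ordinary and symbolic powers on finitely many exponents
\cite{HR}.

We also obtain the following.
\begin{itemize}
\item A proof of the conjecture in \cite[Section 1.2]{KM} that the diagrams for
which a given set is a strong Khovanskii basis form a union of cones of a fan
(Corollary \ref{cor:KM}). A weak form is proved in \cite{KM}, and linear
complete intersection presentations are treated in \cite{GM2}.
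\item Examples showing that $\Phi$ and $\Psi$ cannot be replaced by functions of
$c$ alone (Proposition \ref{prop:late}).
\item Mori dream bundles of rank three on $\p^2$, all with the same equivariant
Chern classes, which need generators of arbitrarily large degree (Proposition
\ref{prop:triangle}). So although the gaps between generators are controlled,
the degree of the last generator is not.
\end{itemize}
We do not know whether the growth of $\Phi$ and $\Psi$ is optimal, see Question
\ref{question}.

\section{Preliminaries on filtrations and Cox rings}\label{sec:prelim}

We work over $\C$. Let $X_\Sigma$ be a smooth projective toric variety with
primitive ray generators $\rho_1,\dots,\rho_n$ and invariant divisors
$D_1,\dots,D_n$. Let $\E$ be a toric vector bundle of rank $r\geq 3$, and let $E$
be its fiber over the identity. By Klyachko's classification \cite{Kly}, $\E$
corresponds to decreasing $\Z$-filtrations $E^i(j)$ of $E$, one for each ray,
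such that the filtrations on the rays of any cone have a common adapted basis.
A basis is adapted to a filtration if each step is spanned by part of the basis.
We will use the standard fact that any two filtrations of a finite dimensional
vector space have a common adapted basis.

Put $A_k=S^kE$ and $A=\bigoplus_k A_k$. A \emph{form} is a non-zero homogeneous
element of $A$ of positive degree. Given a basis $y=(y_1,\dots,y_r)$ of $E$ and
$w\in\R^r$, we give the monomial $y^\alpha$ the weight $w\cdot\alpha$. For
$g\neq0$ let $v_{y,w}(g)$ be the least weight of a monomial of $g$, and let
$\ini_w(g)$ be the sum of the terms of that weight. Then $v_{y,w}$ is a
valuation and $\ini_w$ is multiplicative. If $\ini_w(g_1),\dots,\ini_w(g_s)$ are
linearly independent, then so are $g_1,\dots,g_s$, and
\begin{equation}\label{eq:min}
v_{y,w}\Bigl(\sum_l\lambda_lg_l\Bigr)=\min\{v_{y,w}(g_l)\mid\lambda_l\neq0\}.
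\end{equation}

For each ray choose an adapted basis $y^i$, and let $w_i\in\Z^r$ be the vector
of \emph{jumps}, whose entries are $\max\{j\mid y^i_l\in E^i(j)\}$. Put
$v_i=v_{y^i,w_i}$. By \cite[Corollary 3.5]{Go1} the filtrations of $S^k\E$ are
$\{g\in A_k\mid v_i(g)\geq j\}$. For $a\in\Z^n$ define
\[ A_k(a)=\{g\in A_k\mid v_i(g)\geq a_i\text{ for all }i\}, \]
\[ R=\bigoplus_{k\geq0}R_k,\qquad
R_k=\bigoplus_{a\in\Z^n}A_k(a)\,x^{-a}\subset A[x_1^{\pm1},\dots,x_n^{\pm1}]. \]
The sections of $S^k\E\otimes\OO(\sum d_iD_i)$ of weight $u$ form the space
$A_k(a)$ with $a_i=\langle u,\rho_i\rangle-d_i$, and sections multiply as in $A$.
After splitting the surjection $\Z^n\to\Pic(X_\Sigma)$, this gives
\[ \Cox(\p(\E))\simeq R, \]
see \cite[Section 4]{Nod} or \cite[Section 2.2]{GM2}.

The definitions of $A_k(a)$ and $R$ make sense for any \emph{tuple}
$v=(v_1,\dots,v_n)$ of valuations $v_{y^i,w_i}$ with $w_i\in\Z^r$, whether or not
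it satisfies the compatibility condition for a fan. We will need this freedom,
and we write $R(v)$ when the tuple varies. The ring $R$ is normal, since it is
cut out of $A[x^{\pm1}]$ by the non-negativity of the valuations
$\sum_a g_ax^{-a}\mapsto\min_a(v_i(g_a)-a_i)$. We have $R_0=\C[x_1,\dots,x_n]$,
and we put $\m=(x_1,\dots,x_n)\subset R_0$. A form $g$ defines an element
\[ \hat g=g\,x_1^{-v_1(g)}\cdots x_n^{-v_n(g)}\in R, \]
and $\widehat{gh}=\hat g\hat h$.

\begin{definition}
A set $G$ of forms of degree $k$ is \emph{spanning} for $v$ if every $A_k(a)$ is
spanned by $G\cap A_k(a)$.
\end{definition}

Equivalently, the elements $\hat g$ with $g\in G$ generate the $R_0$-module
$R_k$. There are finitely many subspaces $A_k(a)$, so $R_k$ is a finite
$R_0$-module. By the graded Nakayama lemma every spanning set contains a minimal
one, and all minimal ones have
\[ \mu_k(v)=\dim_\C R_k/\m R_k \]
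elements. The graded pieces of $R_k/\m R_k$ are the quotients of $A_k(a)$ by
$\sum_iA_k(a+e_i)$. Hence one obtains a minimal spanning set by choosing, in each
subspace $A_k(a)$, a basis modulo the sum of the subspaces of this kind that it
strictly contains. This is the construction of \cite{DJS}, so the minimal
spanning sets are the ground sets of $M(S^k\E)$.

\begin{definition}
For $k\geq1$, let $\delta_k(v)$ be the least $c$ such that the forms of degree
$k$ which are products of forms of degree at most $c$ make up a spanning set.
Let $R^{[c]}\subset R$ be the subalgebra generated by $R_0,\dots,R_c$.
\end{definition}

The algebra $R^{[c]}$ is finitely generated. For $c\geq1$, inverting all the
$x_i$ in it gives $A[x^{\pm1}]$. Since $g\mapsto\hat g$ is multiplicative,
\begin{equation}\label{eq:delta}
\delta_k(v)\leq c\iff R_k\subset R^{[c]}.
\end{equation}
We say that $R$ \emph{needs a generator} in degree $k$ if
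$R_k\not\subset R^{[k-1]}$. If the ground sets are chosen to consist of products
of earlier vectors whenever this is possible, these are exactly the degrees that
occur in $\mathfrak M(\E)$.

\begin{lemma}\label{lem:delete}
Let $v'$ be obtained from $v$ by deleting $v_i$. Then
$\delta_k(v')\leq\delta_k(v)$, and
\[ R(v)[x_i^{-1}]=R(v')[x_i^{\pm1}],\qquad
R^{[c]}(v)[x_i^{-1}]=R^{[c]}(v')[x_i^{\pm1}]. \]
If a tuple has at most two members, then $R=R^{[1]}$.
\end{lemma}
\begin{proof}
The subspaces defined by $v'$ are the $A_k(a)$ with $a_i\ll0$, which gives the
inequality. The elements $\hat g$ for $v$ and for $v'$ differ by a power of
$x_i$, which gives the equalities. For two filtrations, the monomials in a
common adapted basis are spanning in each degree.
\end{proof}

\section{Moving the jumps of the filtrations}\label{sec:jumps}

In this section we keep the bases $y^i$ and vary the jumps. Let $v$ and $v'$ be
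tuples with $v_i=v_{y^i,w_i}$ and $v_i'=v_{y^i,w_i'}$. Initial forms for $w_i$
and $w_i'$ are taken in the basis $y^i$.

\begin{lemma}\label{lem:move}
Let $G$ be a set of forms of degree $k$ such that
$\ini_{w_i}(\ini_{w_i'}g)=\ini_{w_i}g$ for all $g\in G$ and all $i$. If $G$ is
spanning for $v$, then it is spanning for $v'$.
\end{lemma}
\begin{proof}
We change one valuation at a time, so we may assume that $v_i'=v_i$ for $i\geq2$.
Fix $a_2,\dots,a_n$ and put
\[ V=\{g\in A_k\mid v_i(g)\geq a_i\text{ for }i\geq2\},\qquad
V_j=\{g\in V\mid v_1(g)\geq j\}. \]
Each $V_j$ is spanned by elements of $G$. Starting with the smallest $V_j$ and
extending bases, we find a basis $g_1,\dots,g_s\in G$ of $V$ adapted to this
filtration.

The forms $\ini_{w_1}g_l$ are linearly independent. Indeed, a relation between
those of weight $j$ would give a non-trivial combination of the $g_l$ with
$v_1(g_l)=j$ which lies in $V_{j+1}$, and $V_{j+1}$ is spanned by other members
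of the basis.

By hypothesis the forms $\ini_{w_1'}g_l$ have these same $w_1$-initial forms, so
they are linearly independent too. By \eqref{eq:min}, the subspace
$\{g\in V\mid v_1'(g)\geq j\}$ is spanned by the $g_l$ which it contains.
\end{proof}

Call $w,w'\in\R^r$ \emph{$c$-equivalent} if $w\cdot\gamma$ and $w'\cdot\gamma$
have the same sign, in $\{-,0,+\}$, for all $\gamma$ in
\[ \Gamma_c=\{\alpha-\beta\mid\alpha,\beta\in\Z_{\geq0}^r,\ |\alpha|=|\beta|=c\}. \]
Note that $\Gamma_1\subset\Gamma_2\subset\cdots$. Hence $c$-equivalent vectors
give the same initial form to each form of degree at most $c$.

\begin{theorem}\label{thm:jumps}
Assume that $w_i$ and $w_i'$ are $c$-equivalent for each $i$. Then, for every
$k$, we have $\delta_k(v)\leq c$ if and only if $\delta_k(v')\leq c$. In that
case $\mu_k(v)=\mu_k(v')$.
\end{theorem}
\begin{proof}
A product of forms of degree at most $c$ has the same initial form for $w_i$ as
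for $w_i'$. By Lemma \ref{lem:move}, a set of such products is spanning for $v$
if and only if it is spanning for $v'$. It follows that such a set is a minimal
spanning set for $v$ if and only if it is one for $v'$.
\end{proof}

We next choose small representatives for $c$-equivalence. From now on we put
\[ W=(r-1)c^{\,r-2}. \]

\begin{lemma}\label{lem:small}
Every $w\in\R^r$ is $c$-equivalent to a vector in $\{0,1,\dots,W\}^r$.
\end{lemma}
\begin{proof}
After permuting the coordinates and adding a constant, we may assume that
$w\geq0$ and $w_r=0$. The polyhedral cone
\[ C=\{u\in\R^r\mid u_r=0,\ u\cdot\gamma\geq0\text{ for all }
\gamma\in\Gamma_c\text{ with }w\cdot\gamma\geq0\} \]
contains $w$ and lies in the non-negative orthant of $\R^{r-1}$. Each extremal
ray of $C$ lies on a line cut out by $r-2$ independent equations
$u\cdot\gamma=0$. It is therefore spanned by an integer vector whose entries
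are, up to sign, the maximal minors of these equations. Each $\gamma$ is a sum
of $c$ vectors $e_p-e_q$, and a matrix with rows of the form $e_p-e_q$ is
totally unimodular. By multilinearity the minors are at most $c^{\,r-2}$ in
absolute value.

By Carath\'eodory's theorem, $w$ is a combination with positive coefficients of
at most $r-1$ of these integer vectors. Let $w'$ be their sum. If
$w\cdot\gamma\geq0$, then each of them is non-negative on $\gamma$. So
$w'\cdot\gamma\geq0$, with equality exactly when $w\cdot\gamma=0$. As
$\Gamma_c=-\Gamma_c$, this proves the lemma.
\end{proof}

\begin{proposition}\label{prop:upper}
If $n\geq2$ and $\delta_k(v)\leq c$, then
\[ \mu_k(v)\leq\binom{k+r-1}{r-1}(Wk+1)^{n-2}. \]
\end{proposition}
\begin{proof}
By Theorem \ref{thm:jumps} and Lemma \ref{lem:small} we may assume that all
jumps lie between $0$ and $W$. Then the values of each $v_i$ on forms of degree
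$k$ lie between $0$ and $Wk$. For each choice of $a_3,\dots,a_n$ in this range,
take a basis of $\{g\in A_k\mid v_i(g)\geq a_i\text{ for }i\geq3\}$ which is
adapted to both $v_1$ and $v_2$. The union of these $(Wk+1)^{n-2}$ bases is
spanning.
\end{proof}

Lemma \ref{lem:move} also settles the conjecture of Kaveh and Manon. Fix a
finite set $B$ of forms whose linear members span $E$. Let
$\Delta\subset\R^{n\times B}$ be the set of matrices $(v_i(b))$, where the $v_i$
are valuations with real weights such that, for each cone of $\Sigma$, those
belonging to its rays are of the form $v_{y,w_i}$ for a common basis
$y\subset B$. The integral points of $\Delta$ are the \emph{diagrams} of the
toric vector bundles with fiber $E$ and Khovanskii basis $B$. In \cite{KM} this
space is denoted by $\Delta(\Sigma,\operatorname{Trop}_\star(I))$. The set $B$
is a \emph{strong Khovanskii basis} if $R$ is generated by the $x_i$ and the
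$\hat b$ with $b\in B$.

\begin{corollary}\label{cor:KM}
There is a finite rational fan with support $\Delta$ such that the diagrams for
which $B$ is a strong Khovanskii basis are the integral points of a subfan.
\end{corollary}
\begin{proof}
For a basis $y\subset B$, let $\mathcal N_y$ be the common refinement of the
inner normal fans of the Newton polytopes of the members of $B$, written in the
variables $y$. On a cone $\tau\in\mathcal N_y$ the map
$w\mapsto(v_{y,w}(b))_{b\in B}$ is linear, and its image is a rational
polyhedral cone $C(y,\tau)$. The image point determines the valuation: if
$v_{y,w}$ and $v_{y',w'}$ agree on $B$, then $v_{y',w'}(y_l)=w_l$ gives
$v_{y',w'}\geq v_{y,w}$, and the opposite inequality holds by symmetry. Thus
$\Delta$ is obtained by finite unions and intersections from the conditions that
a given row lies in a given $C(y,\tau)$.

The set $B$ is a strong Khovanskii basis if and only if the products of its
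members are spanning in every degree. Suppose that this holds for
$v_i=v_{y^i,w_i}$, and let $\tau_i\in\mathcal N_{y^i}$ contain $w_i$ in its
relative interior. For $w_i'\in\tau_i$ we have
$\ini_{w_i}(\ini_{w_i'}g)=\ini_{w_i}g$ for all $g\in B$, and so for all products.
By Lemma \ref{lem:move}, $B$ is a strong Khovanskii basis at every integral
point of $\prod_iC(y^i,\tau_i)$.

Hence the diagrams in question are the integral points of the intersection of
$\Delta$ with a finite union of such products. Subdivide $\R^{n\times B}$ by the
coordinate hyperplanes and by finitely many rational hyperplanes defining the
cones $C(y,\tau)$ in each row. Both $\Delta$ and this intersection are unions of
closed cones of the resulting fan.
\end{proof}

\section{A criterion in a single symmetric power}\label{sec:single}

We now look for a lower bound on $\mu_k$. Call a tuple \emph{$c$-critical} if
$R$ is not integral over $R^{[c]}$, but this integrality holds for each tuple
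obtained by deleting one valuation. By Lemma \ref{lem:delete}, a $c$-critical
tuple has $n\geq3$ members. We write $N=r+n-1$.

\begin{lemma}\label{lem:divisor}
Let $v$ be $c$-critical. There are a discrete valuation $\nu$ of the fraction
field of $R$, and forms $b_1,\dots,b_N$ of degree at most $c$, such that
\begin{enumerate}
\item $\nu\geq0$ on $R^{[c]}$, and $\nu(x_i)>0$ for all $i$;
\item $\nu(P(\hat b_1,\dots,\hat b_N))=0$ for every non-zero polynomial $P$ over
$\C$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ring $R^{[c]}$ is a finitely generated domain of dimension $r+n$, with the
same fraction field as $R$. Its normalization $\overline R$ is finite over it,
and by assumption there is an $f\in R\setminus\overline R$. A normal Noetherian
domain is the intersection of its localizations at primes of height one. So
there is a prime $\mathfrak p\subset\overline R$ of height one whose valuation
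$\nu$ satisfies $\nu(f)<0$.

By Lemma \ref{lem:delete} and criticality, $R[x_i^{-1}]$ is integral over
$R^{[c]}[x_i^{-1}]$. If $\nu(x_i)=0$, then the valuation ring of $\nu$ would
contain the latter ring, and hence also $f$. This proves (1).

The domain $\overline R/\mathfrak p$ has dimension $N$. It is finite over the
image of $R^{[c]}$, which by (1) is generated by the residues of the $\hat b$
with $\deg b\leq c$. So $N$ of these residues are algebraically independent,
which is (2).
\end{proof}

\begin{proposition}\label{prop:lower}
Let $v$ be $c$-critical. If $k\geq2c^2$ and $\delta_k(v)\leq c$, then
\[ \mu_k(v)\geq\frac{(k-2c^2)^{N-1}}{c^N\,(N-1)!}. \]
\end{proposition}
\begin{proof}
Take $\nu$ and $b_j$ from Lemma \ref{lem:divisor}, and put $d_j=\deg b_j$ and
$d=d_1$. We will use twice that any list of at least $d$ integers has a
non-empty sublist whose sum is divisible by $d$.

By \eqref{eq:delta} we have $R_k\subset R^{[c]}$, so $\nu$ has a minimum $\theta$
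on $R_k$, and $\nu>\theta$ on $\m R_k$. The minimum is attained at some $\hat g$
where $g$ is a product of forms of degree at most $c$. Among all such $g$, and
all ways of writing $g=ub_1^m$ with $u$ a possibly empty product of forms of
degree at most $c$, choose one where $u$ has the fewest factors.

If $u$ had at least $d$ factors, some non-empty subproduct would have degree
divisible by $d$. Replacing it by a power of $b_1$ would not increase
$\nu(\hat g)$, contrary to our choice. Therefore
\[ \deg u\leq c(c-1),\qquad \deg u\equiv k \pmod d,\qquad \nu(\hat u)=\theta. \]
Consider the elements $\hat u\,\hat b_1^{m_1}\cdots\hat b_N^{m_N}$ of degree $k$.
By Lemma \ref{lem:divisor}(2), each non-trivial linear combination of them has
value $\theta$. So they are linearly independent modulo $\m R_k$, and it remains
to count them.

Put $L=\lfloor k/c\rfloor-2c\geq0$. The number of vectors
$(m_2,\dots,m_N)\in\Z_{\geq0}^{N-1}$ with sum at most $L$ is
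\[ \binom{L+N-1}{N-1}\geq\frac{(L+1)^{N-1}}{(N-1)!}
\geq\frac{(k/c-2c)^{N-1}}{(N-1)!}. \]
For at least a fraction $1/c$ of them, $\sum_{j\geq2}m_jd_j$ lies in one and the
same class modulo $d$. The negative of this class belongs to the subgroup of
$\Z/d$ generated by $d_2,\dots,d_N$, so it is a sum of at most $d-1$ of these
numbers, with repetitions allowed. After adding one fixed vector, all the chosen
vectors therefore satisfy $\sum_{j\geq2}m_jd_j\equiv0\pmod d$ and
\[ \deg u+\sum_{j\geq2}m_jd_j\leq c(c-1)+c(L+c-1)\leq k. \]
For each of them there is an $m_1\geq0$ which makes the total degree equal to
$k$.
\end{proof}

\begin{theorem}\label{thm:single}
Let $r,n\geq3$. If $\delta_k(\E)\leq c$ for a single
\[ k\geq\Phi(c)=c^2\bigl((r-1)(r+n-2)\,c^{\,r-1}\bigr)^{n-1}, \]
then $\Cox(\p(\E))$ is the normalization of $R^{[c]}$. Consequently $\p(\E)$ is a
Mori dream space if and only if $k\geq\Phi(\delta_k(\E))$ for some $k$.
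\end{theorem}
\begin{proof}
Suppose that $R$ is not integral over $R^{[c]}$. We delete valuations until the
tuple is $c$-critical. This increases neither $\delta_k$ nor $\Phi(c)$, so we may
assume that $v$ itself is $c$-critical, still with $n\geq3$.

Put $p=N-1=r+n-2$. Propositions \ref{prop:lower} and \ref{prop:upper} give
\[ \frac{(k-2c^2)^p}{c^{\,p+1}\,p!}\leq\mu_k(v)\leq
\frac{W^{n-2}(k+r)^{p-1}}{(r-1)!}. \]
Since $p!/(r-1)!\leq p^{n-1}$ and $(r-2)(n-2)+p+1=(r-1)(n-1)+2$, we obtain
\[ \frac{(k-2c^2)^p}{(k+r)^{p-1}}\leq p^{n-1}W^{n-2}c^{\,p+1}
=\frac{\Phi(c)}{r-1}\leq\frac{\Phi(c)}2. \]
On the other hand $p(2c^2+r)\leq2p^2c^2\leq\Phi(c)/2$, so Bernoulli's inequality
gives
\[ \frac{(k-2c^2)^p}{(k+r)^{p-1}}
=(k+r)\Bigl(1-\frac{2c^2+r}{k+r}\Bigr)^p
\geq k+r-p(2c^2+r)>\frac{\Phi(c)}2. \]
This is a contradiction.

So $R$ is integral over $R^{[c]}$. It is normal and has the same fraction field,
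so it is the normalization of $R^{[c]}$, and in particular it is finitely
generated. Conversely, if $R$ is finitely generated, then $\delta_k(\E)$ is
bounded by \eqref{eq:delta}, and $k\geq\Phi(\delta_k(\E))$ for all large $k$.
\end{proof}

\begin{corollary}
Put $C=((r-1)(r+n-2))^{n-1}$ and $e=(r-1)(n-1)+2$. Either the sequence
$\delta_k(\E)$ is bounded, or $\delta_k(\E)>(k/C)^{1/e}$ for every $k$.
\end{corollary}

\begin{remark}
In Theorem \ref{thm:single} it is enough to count the rays whose filtration has
a step of dimension strictly between $1$ and $r$. On any other ray, after adding
a constant to the jumps, $v_i$ is a non-negative multiple of the order of
vanishing along a linear form $\ell$. If $v'$ is obtained by deleting it, then
$R(v)=R(v')[x_i,\hat\ell\,]$, and the same holds for $R^{[c]}$. When at most two
rays remain, Lemma \ref{lem:delete} gives $R=R^{[1]}$.
\end{remark}

\section{Gaps between the degrees of generators}\label{sec:gap}

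Theorem \ref{thm:single} allows finitely many further generators, coming from
the normalization. To exclude them we combine Theorem \ref{thm:jumps} with the
following bound, which does not depend on the number of variables.

\begin{theorem}[\cite{Hoa}]\label{thm:hoa}
Let $I$ be a homogeneous ideal in a polynomial ring over a field. Assume that
the quotient ring is reduced, of dimension $d\geq2$ and degree $e$. Then
\[ \operatorname{reg}I\leq
\Bigl(\frac{e(e-1)}2+\operatorname{adeg}I\Bigr)^{2^{d-2}}. \]
\end{theorem}

For a prime ideal the arithmetic degree $\operatorname{adeg}I$ equals $e$. Hence
the ideal of an irreducible projective variety $Z$ of positive dimension is
generated in degrees at most $(\deg Z)^{2^{\dim Z}}$.

\begin{theorem}\label{thm:gap}
Let $r,n\geq3$, $c\geq1$ and $\Psi(c)=c\,(rn\,c^{\,r-1})^{N2^N}$. If $R$ needs no
generator in the degrees $c<k\leq\Psi(c)$, then $R=R^{[c]}$.
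\end{theorem}
\begin{proof}
By induction on $k$, the hypothesis says that $\delta_k\leq c$ for all
$k\leq\Psi(c)$. The conclusion says that $\delta_k\leq c$ for all $k$. By Theorem
\ref{thm:jumps} and Lemma \ref{lem:small} we may therefore assume that all jumps
lie between $0$ and $W$. We claim that
\begin{equation}\label{eq:prime}
x_iR\cap R^{[c]}=x_iR^{[c]}\quad\text{for all }i.
\end{equation}
This is the form which the primality test of \cite{KM} takes here, and it
implies the theorem. Indeed, given $f\in R$, choose a monomial $x^m$ of least
degree with $x^mf\in R^{[c]}$. If some $x_i$ divided $x^m$, then
\eqref{eq:prime} would allow us to cancel it.

We prove \eqref{eq:prime} for $i=1$. Write $v_1=v_{y,w}$, and define a ring
homomorphism
\[ \pi\colon R\to A[x_2^{\pm1},\dots,x_n^{\pm1}] \]
by substituting $y_l\mapsto x_1^{w_l}y_l$ and then setting $x_1=0$. For
$g\in A_k(a)$, it sends $gx^{-a}$ to the part of $g$ of weight $a_1$, multiplied
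by $x_2^{-a_2}\cdots x_n^{-a_n}$. The images of different pieces $(k,a)$ are
independent, so $\ker\pi=x_1R$.

Choose a finite set $B$ of forms of degree at most $c$ such that the $x_i$ and
the $\hat b$, $b\in B$, generate $R^{[c]}$. Let $\mathfrak q$ be the kernel of
\[ \C[X_2,\dots,X_n,Y_b\mid b\in B]\to A[x_2^{\pm1},\dots,x_n^{\pm1}],\qquad
X_j\mapsto x_j,\quad Y_b\mapsto\pi(\hat b). \]
It is prime, and it is homogeneous for the weighted grading $\deg X_j=0$,
$\deg Y_b=\deg b$. Put $t_j=x_j^{-1}$ and $t=t_2\cdots t_n$. The projective
closure $Z$ of $V(\mathfrak q)$ is parametrized by the polynomials
\[ t,\qquad t/t_j,\qquad t\cdot\ini_w(b)\prod_{j\geq2}t_j^{v_j(b)} \]
in the $N$ variables $y_1,\dots,y_r,t_2,\dots,t_n$. Their degrees are at most
\[ c+(n-1)(cW+1)\leq h,\qquad\text{where } h=rn\,c^{\,r-1}. \]
Thus $1\leq\dim Z\leq N$. Pulling back $\dim Z$ general hyperplanes and applying
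B\'ezout's inequality, we get $\deg Z\leq h^N$. By Theorem \ref{thm:hoa},
$\mathfrak q$ is generated by polynomials of ordinary degree at most $h^{N2^N}$.
Taking their weighted homogeneous components, we find generators $q_1,\dots,q_s$
of $\mathfrak q$ of weighted degrees $k_l\leq c\,h^{N2^N}=\Psi(c)$.

The ideal $x_1R\cap R^{[c]}$ is the kernel of $\pi$ on $R^{[c]}$. So it is
generated by $x_1$ and the elements $q_l(x_2,\dots,x_n,\hat b)$. The latter lie
in $x_1R_{k_l}$, and $R_{k_l}\subset R^{[c]}$ by hypothesis. This proves
\eqref{eq:prime}.
\end{proof}

\begin{corollary}
If $c<c'$ are consecutive degrees in which $\Cox(\p(\E))$ needs a generator,
then $c'\leq\Psi(c)$. If $\p(\E)$ is not a Mori dream space, then
$c'\leq\Phi(c)$.
\end{corollary}
\begin{proof}
We have $\delta_k(\E)\leq c$ for all $k<c'$. Now apply Theorems \ref{thm:gap}
and \ref{thm:single}.
\end{proof}

\section{Examples}\label{sec:examples}

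Every cone of a smooth toric surface has at most two rays, so on such a surface
any choice of filtrations defines a toric vector bundle.

Our first example shows that $\Phi(1)$ and $\Psi(1)$ cannot be replaced by
absolute constants. It uses the relation between direct sums and exterior powers
found by George and Manon \cite{GM1}, together with the bundles of \cite{GHPS}.

\begin{proposition}\label{prop:late}
Let $d\geq6$. Every smooth projective toric surface with $n=d+3$ rays carries a
toric vector bundle $\E$ of rank $d(d-1)$ such that $\delta_k(\E)=1$ for all
$k<d$, but $\p(\E)$ is not a Mori dream space.
\end{proposition}
\begin{proof}
Let $V=\C^d$ and $U=\C^{d-1}$, and let $z_1,\dots,z_n\in V$ be very general. Put
$E=V\otimes U$, with $E^i(j)=E$ for $j\leq0$, $E^i(1)=z_i\otimes U$ and $E^i(j)=0$
for $j\geq2$.

The group $\mathrm{SL}(U)$ acts on $R$. Its invariants in $A$ are generated by
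the maximal minors, and they form the polynomial ring on
$\bigwedge^{d-1}V\simeq V^*$. In a basis of $V$ containing $z_i$, each minor is
homogeneous for the $i$-th weight, of weight $1$ if it involves $z_i$ and of
weight $0$ otherwise. So $v_i$ restricts to the multiplicity at the point
$[z_i]\in\p^{d-1}$, and $R^{\mathrm{SL}(U)}$ is the Cox ring of the blow-up of
$\p^{d-1}$ at $n$ very general points. By Mukai's theorem \cite{Muk} this ring is
not finitely generated when $\frac1d+\frac1{n-d}\leq\frac12$, which holds here.
Since $\mathrm{SL}(U)$ is reductive, $R$ is not finitely generated either.

Let $\sum_i\lambda_{si}z_i=0$, for $s=1,2,3$, be a basis of the linear relations
between the $z_i$. All maximal minors of $(\lambda_{si})$ are non-zero. Let $P$
be the cokernel of the map
\[ F_1=R_0^3\otimes U\to F_0=R_0^n\otimes U \]
given by the matrix $(\lambda_{si}x_i)$. This map is locally split injective
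outside the set $Q\subset\C^n$ where at most two coordinates are non-zero, and
$Q$ has codimension $d+1$. For $k<d$ the complex
\[ 0\to\textstyle\bigwedge^kF_1\to\bigwedge^{k-1}F_1\otimes F_0\to\cdots\to S^kF_0 \]
is acyclic outside $Q$, so by the acyclicity lemma of Peskine and Szpiro it is a
free resolution of $S^kP$. By the Auslander--Buchsbaum formula, $S^kP$ has depth
at least $d+1-k\geq2$ at every prime in $Q$. It is locally free elsewhere, so it
is reflexive.

The elements $(z_i\otimes u)x_i^{-1}$ generate $R_1$, so $S^kP$ surjects onto
$R^{[1]}_k$. The two modules have the same rank, so they are isomorphic. By Lemma
\ref{lem:delete}, the torsion-free module $R_k$ agrees with its reflexive
submodule $R^{[1]}_k$ outside a set of codimension three. Hence they are equal.
\end{proof}

The second example shows that the number $c$ in our theorems cannot be bounded
in advance by discrete invariants. It rests on the classical mechanism of
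Halphen pencils. Lee and Nagaoka \cite{LN} use the same mechanism for a family
of smooth rational surfaces.

Let $E$ have basis $y_1,y_2,y_3$. For $\tau\in\C^*$ put
\[ \ell_1=y_2+y_3,\qquad\ell_2=y_3+y_1,\qquad\ell_3=y_1+\tau y_2, \]
and let $\E_\tau$ be the bundle on $\p^2$ with filtrations
\[ E^i(j)=\begin{cases}
E&\text{if } j\leq0,\\
\langle y_i,\ell_i\rangle&\text{if } j=1,\\
\langle y_i\rangle&\text{if } j=2,3,\\
0&\text{if } j>3.
\end{cases} \]
Any two of the three flags are in general position, so the equivariant Chern
classes do not depend on $\tau$.

\begin{proposition}\label{prop:triangle}
The variety $\p(\E_\tau)$ is a Mori dream space if and only if $\tau$ is a root
of unity. If $\tau$ has order $m$, then the Cox ring needs a generator of degree
at least $m$.
\end{proposition}
\begin{proof}
Let $Y$ be the weighted blow-up of $\operatorname{Proj}A$ at the three points
$p_i=\{y_i=\ell_i=0\}$, with weights $3$ and $1$ on $y_i$ and $\ell_i$. Denote by
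$H$ the pullback of a line and by $F_i$ the exceptional curves. Then
$H^0(Y,kH-\sum a_iF_i)=A_k(a)$, so $R=\Cox(Y)$. The surface $Y$ is rational with
quotient singularities. By \cite[Proposition 2.9]{HK}, $R$ is finitely generated
if and only if the nef cone of $Y$ is spanned by finitely many semiample classes.

The strict transform of $\{y_i=0\}$ is $L_i\sim H-3F_i$, and $F_i^2=-1/3$. The
class $kH-\sum a_iF_i$ has degree $a_i/3$ on $F_i$ and degree $k-a_i$ on $L_i$.
So the nef cone is contained in the cone spanned by the eight classes
\[ D_J=H-\sum_{i\in J}F_i,\qquad J\subset\{1,2,3\}. \]
Note that $3D_J\sim(3-|J|)H+\sum_{i\in J}L_i$. If $|J|\leq2$, take a line
through the $p_i$, $i\in J$, which is not a coordinate line. It gives an
effective divisor in the class $D_J$ which contains no $L_i$. This divisor is
disjoint from the $L_i$ with $i\in J$, since $D_J\cdot L_i=0$. Hence these seven
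classes are semiample. Three times the eighth class is $T=L_1+L_2+L_3$, which is
nef. So $R$ is finitely generated if and only if $T$ is semiample.

The curve $T$ lies in the smooth locus of $Y$ and is isomorphic to the coordinate
triangle. Put $\mathcal L=\OO_T(H-F_1-F_2-F_3)$. A section of $\mathcal L^k$ is a
triple $(\lambda_i\ell_i^k)$ which agrees at the nodes, that is,
\[ \lambda_1=\lambda_2=\lambda_3,\qquad\lambda_1=\tau^k\lambda_3. \]
So $\mathcal L^k$ is trivial if $\tau^k=1$. Otherwise it has no sections, and
then it has no $H^1$ either, since its Euler characteristic is zero. Restricting
to $T$, we also see the following.
\begin{itemize}
\item[$(*)$] A form in $A_k(k,k,k)$ is divisible by all of the $y_i$ or by none
of them, and in the second case $\tau^k=1$.
\end{itemize}
In particular $T$ is not semiample if $\tau$ has infinite order.

Let $\tau$ have order $m$, and let $s$ be the order of $\tau^3$. Starting from
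$H^1(\OO_Y)=0$, the sequences
\[ 0\to\OO_Y((j-1)T)\to\OO_Y(jT)\to\mathcal L^{3j}\to0 \]
show that $H^1(\OO_Y(jT))=0$ for $0\leq j<s$. Hence $\OO_Y(sT)$ has a section
with no zeros on $T$, and $T$ is semiample.

Finally, suppose that $R=R^{[c]}$, and put $k=3s$. The space $A_k(k,k,k)$ is
spanned by products of forms of degree at most $c$, and its restriction to $T$ is
non-zero. By $(*)$, one of these products $g_1\cdots g_t$ is divisible by no
$y_i$. A form which is not divisible by $y_i$ has $v_i$-value at most its degree.
Therefore $v_i(g_j)=\deg g_j$ for all $i$ and $j$. Applying $(*)$ to $g_1$ shows
that $m$ divides $\deg g_1$, so $c\geq m$.
\end{proof}

These examples leave the true size of the bounds undetermined. At $c=1$ the
lower bound from Proposition \ref{prop:late} is linear in $n$, far below
$\Phi(1)$, and in that example the rank grows with $n$. We have not been able to
settle the following.

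\begin{question}\label{question}
Does Theorem \ref{thm:single} hold with a bound that is linear in $c$ for fixed
$r$ and $n$? Does it hold with a bound depending only on $r$ and $c$?
\end{question}

\end{document}
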